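\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\score}{\mathit{score}}
\newcommand{\dfc}{\mathit{deficit}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Cutting the Circle: A Short Proof that Single-Peaked\\
Societies are Open to Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe proved that control of
approval elections by adding or by deleting voters, which is NP-hard in
general, takes polynomial time in single-peaked societies. We give a short,
elementary proof of this theorem at full strength. Bend the societal axis into
a circle and cut it at the preferred candidate. Adding voters and deleting
voters then become the same problem of covering points by intervals, and one
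exchange of two ballots proves the greedy rule optimal. We also derive all six
cases of their companion theorem on plurality from paths in one acyclic graph.
\end{abstract}

\section{Introduction}

The outcome of an election depends on who takes part. In a control attack, the
chair exploits this by adding or deleting a few voters or candidates.
Bartholdi, Tovey, and Trick~\cite{BTT92} proposed NP-hardness as a defense, and
for unrestricted ballots the defense is often available: approval voting has
it against constructive voter control~\cite{HHR07}, and plurality has it
against candidate control~\cite{BTT92,HHR07}.

Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe~\cite{FHHR11} showed that
these defenses fail when the society is single-peaked in the sense of
Black~\cite{Bla48}. Their lead result, which we take as their main theorem,
concerns approval voting. Its proof singles out a sequence of ``dangerous''
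rivals on each side of the preferred candidate and argues that the other rivals
may be ignored if these are handled in the right order. It selects ballots by
one endpoint, sorts them by the other, and reflects the axis to treat the
second side. It then adapts the procedure to deletion. This paper contributes
the following.

\begin{enumerate}
\item We prove the approval theorem \cite[Theorem~3.1]{FHHR11} in all its
variants by one change of order and one exchange argument
(Theorem~\ref{t:approval}). The proof makes no distinction between kinds of
rivals or between left and right, and after its first step it makes none
between adding and deleting. It uses no linear programming or network flows.

\item The same proof covers mixed additions and deletions under a common
budget, and ballots that are single-peaked only on a circle
(Corollary~\ref{c:more}).

\item We give a single argument for the six cases of the plurality theorem
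\cite[Theorem~3.2]{FHHR11} (Theorem~\ref{t:plurality}). So every control
vulnerability theorem of that paper is reproved here. We do not treat its
results on manipulation.
\end{enumerate}

The ingredients are classical: Tucker's passage from arcs to
intervals~\cite{Tuc71} and the folklore greedy rule for covering by intervals.
What we add is the observation that the effect of a ballot on score differences
performs Tucker's transformation for us. Section~\ref{s:related} gives the
remaining credits and compares our proof with earlier ones.

\section{Preliminaries}

\runin{Elections and Preferences.}
An election has a set $C$ of candidates and a list $V$ of ballots. Under
\emph{approval voting} a ballot is a subset of $C$ and gives a point to each of
its members. Under \emph{plurality} a ballot is a linear order of $C$ and gives
a point to its top candidate. We write $\score(c)$ for the total of $c$. The
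candidates of highest score are the winners. A \emph{standard} input lists the
ballots one by one. A \emph{succinct} input lists each type of ballot once,
with its multiplicity in binary.

\runin{Single-Peaked Preferences.}
An \emph{axis} is a linear order $L$ of the candidates. It is \emph{valid} for
an approval ballot if the ballot is a (possibly empty) interval of $L$. It is
valid for a linear order $>$ if, whenever $y$ lies between $x$ and $z$ on $L$,
$x>y$ implies $y>z$. Ballots are \emph{single-peaked} if one axis is valid for
all of them. We quote one result. As in~\cite{FHHR11}, it is needed only when
the input does not supply the axis.

\begin{theorem}[\cite{FG65,BL76} for approval ballots, \cite{DF94,ELO08} for
linear orders]\label{t:axis}
Given a list of ballots, one can in polynomial time find an axis valid for all
of them or determine that none exists.
\end{theorem}

\runin{Control Problems.}
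An instance specifies an election $(C,V)$, a candidate $p\in C$, and a budget
$k\geq 0$. We call the other candidates \emph{rivals}. Depending on the
problem, the chair may add at most $k$ voters from a given pool, delete at most
$k$ voters, add at most $k$ candidates from a given pool of spoilers, add any
number of spoilers, or delete at most $k$ rivals. In the candidate problems
the ballots rank all candidates, including the spoilers, and are restricted to
those who run.

The \emph{constructive} goal is that $p$ win, and the \emph{destructive} goal
is that $p$ not win. Here ``win'' means to be the only winner in the
\emph{unique-winner model}, and to be a winner in the \emph{nonunique-winner
model}. Put $\delta=1$ in the first model and $\delta=0$ in the second. Then
$p$ wins exactly if $\score(c)\leq\score(p)-\delta$ for every rival $c$ who
runs.

In the single-peaked case the axis must be valid for all ballots and
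candidates, including those in the pools. If the input contains an axis, we
check it and reject if it is invalid. If it does not, the question is whether
control can succeed under some valid axis. Neither the permitted actions nor
the scores depend on the axis, so we may use any axis found by
Theorem~\ref{t:axis}, and reject if there is none. From now on we therefore
have a valid axis.

\runin{Complexity Notions.}
A system is \emph{susceptible} to a type of control if, on some instance, the
chair's goal fails initially and can be reached. It is \emph{vulnerable} if in
addition the control problem is in P. Our algorithms also output a successful
action whenever there is one. For succinct input, the action is given as a
number of copies of each ballot type.

\section{Control}

\subsection{Results}

Deleting a ballot that omits $p$ helps $p$ against an interval of rivals.
Adding a ballot that contains $p$ helps $p$ against the rivals \emph{outside}
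an interval, and these may form two pieces, one at each end of the axis. That
is the source of the difficulty. It disappears when we join the two ends.

\begin{theorem}[{\cite[Theorem~3.1]{FHHR11}}]\label{t:approval}
In single-peaked societies, approval voting is vulnerable both to constructive
control by adding voters and to constructive control by deleting voters. This
holds in either winner model, for standard and for succinct input, and whether
or not the axis is given.
\end{theorem}

\begin{proof}
For each rival $c$ let $\dfc(c)=\score(c)-\score(p)+\delta$. The goal is to
make every deficit nonpositive. Adding a ballot that omits $p$, or deleting one
that contains $p$, lowers no deficit, so such steps can be dropped from any
successful action. Call each other permitted addition or deletion of one voter
a \emph{move}. The \emph{block} of a move with ballot $B$ is $C-B$ for an
addition and $B$ for a deletion. No block contains $p$. A move lowers by one
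the deficit of each rival in its block and changes no other deficit.

\runin{Cutting the circle.}
Let the axis be $c_1,\ldots,c_m$, with $p=c_i$, and join its ends to form a
circle. Every ballot is an arc, and the complement of an arc is an arc. So
every block is a (possibly empty) arc that avoids $p$, and hence an interval of
the list
\[
c_{i+1},\ \ldots,\ c_m,\ c_1,\ \ldots,\ c_{i-1}.
\]

\runin{The greedy rule.}
While some deficit is positive, let $c$ be the first rival in this list with a
positive deficit. Among the unused moves whose blocks contain $c$, make a move
$g$ whose block ends latest, and update the deficits. If there is no such move,
report failure.

Call a set of unused moves a \emph{solution} if it makes all current deficits
nonpositive. Suppose one exists, and let $S$ be a smallest one. It contains a
move $h$ whose block contains $c$, so in particular $g$ exists. If $g\notin S$,
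replace $h$ by $g$. The result is still a solution: the rivals before $c$ need
no help, and from $c$ onward the block of $g$ contains the block of $h$. Thus
some smallest solution contains $g$. By induction, the rule produces a smallest
solution if there is any solution, and otherwise it fails. We accept exactly if
it succeeds with at most $k$ moves.

\runin{Running time.}
The rule may keep choosing copies of $g$ until they run out or $\dfc(c)$
reaches zero, so we make all these moves in one round. Each round uses up a
ballot type or settles a rival for good. With $\tau$ ballot types there are at
most $\tau+m$ rounds, which gives polynomial time even for succinct input.

Finally, susceptibility is shown by $C=\{p,c\}$ and $k=2$: add two ballots
$\{p\}$ to the single ballot $\{c\}$, or delete the last two of
$\{p\},\{c\},\{c\}$.
\end{proof}

Figure~\ref{f:example} shows the algorithm on a small instance.

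\begin{figure}[ht]
\centering
\begin{tabular}{c|ccccc|c|cccc}
 & \multicolumn{5}{c|}{ballots on the axis} & &
   \multicolumn{4}{c}{blocks on the list}\\
 & $\ell_2$ & $\ell_1$ & $p$ & $r_1$ & $r_2$ & &
   $r_1$ & $r_2$ & $\ell_2$ & $\ell_1$\\ \hline
$w_1$ & & $\bullet$ & $\bullet$ & & & &
   $\bullet$ & $\bullet$ & $\bullet$ & \\
$w_2$ & $\bullet$ & $\bullet$ & $\bullet$ & & & &
   $\bullet$ & $\bullet$ & & \\
$w_3$ & & $\bullet$ & $\bullet$ & $\bullet$ & & &
   & $\bullet$ & $\bullet$ & \\
$w_4$ & & & $\bullet$ & $\bullet$ & $\bullet$ & &
   & & $\bullet$ & $\bullet$\\ \hline
score in $V$ & 2 & 1 & 0 & 2 & 1 & deficit & 2 & 1 & 2 & 1
\end{tabular}
\caption{\label{f:example}Adding voters from the pool $w_1,\ldots,w_4$ in the
nonunique-winner model. The rule adds $w_1$ and $w_2$ to settle $r_1$, and then
$w_4$ to settle $\ell_2$.}
\end{figure}

The proof used single-peakedness only to see that blocks are arcs, and the
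greedy rule never asks whether a move is an addition or a deletion. So the same
proof gives the following.

\begin{corollary}\label{c:more}
Suppose we are given a circular order of the candidates in which every pool
ballot containing $p$, and every ballot of $V$ omitting $p$, is an arc. The
other ballots may be arbitrary. Then in polynomial time we can find a smallest
set of voter additions and deletions that makes $p$ win under approval voting,
or determine that none exists. This holds in either winner model and for
succinct input.
\end{corollary}

The companion result concerns plurality. We prove it in
Section~\ref{s:deferred}.

\begin{theorem}[{\cite[Theorem~3.2]{FHHR11}}]\label{t:plurality}
In single-peaked societies, plurality is vulnerable to control by adding at
most $k$ candidates, by adding any number of candidates, and by deleting at
most $k$ candidates. This holds for the constructive and the destructive goal,
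in either winner model, and whether or not the axis is given.
\end{theorem}

\subsection{The Deferred Proof of Theorem~\ref{t:plurality}}\label{s:deferred}

\begin{proof}
Number all candidates, including spoilers, $1,\ldots,m$ along the axis. Let $0$
and $m+1$ be sentinels, to which every voter prefers every real candidate. For
$0\leq a<b<c\leq m+1$, let $s(a,b,c)$ count the voters who prefer $b$ to both
$a$ and $c$. By single-peakedness, such a voter also prefers $b$ to everyone
left of $a$ or right of $c$. So if the set $S$ runs, and $a$ and $c$ are the
neighbors of $b\in S$ in $S\cup\{0,m+1\}$, then $\score(b)=s(a,b,c)$.

Let $M$ be the set of candidates who must run, namely $C$ when adding and
$\{p\}$ when deleting. Form an acyclic graph whose vertices are the pairs
$(a,b)$, $0\leq a<b\leq m+1$, with no member of $M$ strictly between $a$ and
$b$. For any two vertices $(a,b)$ and $(b,c)$, include a \emph{$b$-edge}
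$(a,b)\to(b,c)$ with label $s(a,b,c)$. The sets
$S=\{x_1<\cdots<x_r\}\supseteq M$ of real candidates correspond bijectively to
the paths
\[
(0,x_1)\to(x_1,x_2)\to\cdots\to(x_r,m+1).
\]
The path of $S$ consists of one $b$-edge for each $b\in S$, and that edge is
labeled with the score of $b$.

Try each label $t$ of a $p$-edge as the final score of $p$, and discard the
$p$-edges with other labels. Then proceed according to the goal.
\begin{itemize}
\item \emph{Constructive.} Discard every $b$-edge with $b\neq p$ whose label
exceeds $t-\delta$. The surviving paths are the sets in which $p$ scores $t$
and wins.
\item \emph{Destructive.} Try each rival $q$. Discard the vertices $(a,b)$ with
$a<q<b$ and the $q$-edges with label at most $t-\delta$. The surviving paths
are the sets in which $p$ scores $t$, and $q$ runs and keeps $p$ from winning.
\end{itemize}
The path of $S$ has $\|S\|$ edges, and the chair pays $\|S\|-\|C\|$ when adding
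and $m-\|S\|$ when deleting. So we find a shortest surviving path when adding
and a longest one when deleting, and accept if in some trial it meets the
budget. For unlimited adding, let $k$ be the number of spoilers. There are
$O(m^3)$ trials, each on an acyclic graph with $O(m^3)$ edges, so this takes
polynomial time.

For susceptibility, take the axis $x,y,z$ with three ballots $x>y>z$, two
ballots $y>z>x$, and two ballots $z>y>x$. The only winner is $x$ if $z$ runs,
and $y$ if $z$ does not. Adding or deleting $z$, with $p=x$ or $p=y$ as
appropriate, covers every case.
\end{proof}

\section{Related Work}\label{s:related}

The closest work is the original proof~\cite{FHHR11}. Discarding useless
ballots and making a safe greedy choice are its ideas. Its rules for the rivals
to the right of $p$ are to add the ballot with the rightmost left endpoint and
to delete the ballot with the rightmost right endpoint. On our list, both
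become the rule ``take the block that ends latest.'' The gain is thus in the
correctness proof. One exchange replaces the analysis of dangerous rivals, the
reflection of the axis, and the second case.

Tucker~\cite{Tuc71} observed that complementing the arcs through a fixed point
turns a family of arcs into a family of intervals. He used this to recognize
matrices with the circular-ones property. The greedy rule for covering points
with demands by intervals is folklore. Voter control under unrestricted
approval ballots has been written as a covering problem by Bredereck et
al.~\cite{BFNST17} and Bui et al.~\cite{BCLN25}, and our deficits and blocks
are that formulation. Peters and Lackner~\cite{PL20} study preferences that are
single-peaked on a circle.

Another route to the approval theorem is total unimodularity, which
Peters~\cite{Pet18} applied to single-peaked committee elections. Once the
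number of added voters is fixed, each control problem is an integer program
with an interval matrix, and its linear relaxation has integral vertices. This
is quick to state, but it rests on the unimodularity of interval matrices, the
integrality theorem for such matrices, and a polynomial-time algorithm for
linear programs or flows. Our proof needs none of these.

Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH14} extend the approval
theorem to nearly single-peaked societies by reduction to the single-peaked
case. They allow arbitrary registered ballots when adding voters, and they
mention that combined adding and deleting remains tractable. So parts of
Corollary~\ref{c:more} are anticipated there. Godziszewski and Sznajd~\cite{GS}
give polynomial-time algorithms for both approval problems in one-dimensional
Euclidean elections, and Wojtas et al.~\cite{WMMF14} point to a thesis of
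Mi\k{a}sko on the priced single-peaked case. We have not seen the proofs in
that thesis or in~\cite{GS}, so our comparison does not extend to them.

For plurality, the fact that two neighbors determine a score, and the use of
consecutive pairs as states, both come from~\cite{FHHR11}. That paper uses the
pairs for constructive adding and gives separate algorithms for the destructive
and deleting cases. More general results appear in~\cite{FHH14}, for
``$k$-local'' elections, and in~\cite{WMMF14}, for counting.
Section~\ref{s:deferred} is a compact uniform presentation, and we claim no new
technique for it.

\section{Conclusions and Future Directions}

Voter control in a single-peaked approval election is the problem of covering
points by intervals, provided the rivals are listed around the circle starting
from the preferred candidate. In that order the theorem of~\cite{FHHR11}
follows from a single exchange.

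That exchange treats all moves as equally costly, and it may trade an addition
for a deletion. It therefore handles neither prices nor separate budgets for
the two kinds of move, and it would be good to have equally short proofs for
those settings. The covering form may also help with counting the successful
control actions, a problem left open for single-peaked approval voting
in~\cite{WMMF14}.

\begin{thebibliography}{99}

\bibitem{BTT92} J.~Bartholdi, C.~Tovey, and M.~Trick. How hard is it to control
an election? \emph{Mathematical and Computer Modelling}, 16(8/9):27--40, 1992.

\bibitem{Bla48} D.~Black. On the rationale of group decision-making.
\emph{Journal of Political Economy}, 56(1):23--34, 1948.

\bibitem{BL76} K.~Booth and G.~Lueker. Testing for the consecutive ones
property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

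\bibitem{BFNST17} R.~Bredereck, P.~Faliszewski, R.~Niedermeier, P.~Skowron, and
N.~Talmon. Mixed integer programming with convex/concave constraints:
Fixed-parameter tractability and applications to multicovering and voting.
arXiv:1709.02850.

\bibitem{BCLN25} H.~V.~Bui, M.~Chavrimootoo, K.~Le, and S.~Nguyen.
Approximating electoral control problems. arXiv:2509.19279.

\bibitem{DF94} J.-P.~Doignon and J.-C.~Falmagne. A polynomial time algorithm
for unidimensional unfolding representations. \emph{Journal of Algorithms},
16(2):218--233, 1994.

\bibitem{ELO08} B.~Escoffier, J.~Lang, and M.~\"Ozt\"urk. Single-peaked
consistency and its complexity. In \emph{Proceedings of ECAI}, pages 366--370,
2008.

\bibitem{FHH14} P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra. The
complexity of manipulative attacks in nearly single-peaked electorates.
\emph{Artificial Intelligence}, 207:69--99, 2014. arXiv:1105.5032.

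\bibitem{FHHR11} P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and
J.~Rothe. The shield that never was: Societies with single-peaked preferences
are more open to manipulation and control. \emph{Information and Computation},
209(2):89--107, 2011. Theorem numbers refer to arXiv:0909.3257, revision of
June 2010.

\bibitem{FG65} D.~Fulkerson and O.~Gross. Incidence matrices and interval
graphs. \emph{Pacific Journal of Mathematics}, 15(3):835--855, 1965.

\bibitem{GS} M.~T.~Godziszewski and J.~Sznajd. Election control for Euclidean
preferences. COMSOC workshop paper,
\url{https://tzin.bgu.ac.il/~omerlev/comsoc/papers/paper54.pdf}.

\bibitem{HHR07} E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe. Anyone but him:
The complexity of precluding an alternative. \emph{Artificial Intelligence},
171(5--6):255--285, 2007.

\bibitem{Pet18} D.~Peters. Single-peakedness and total unimodularity: New
polynomial-time algorithms for multi-winner elections. In \emph{Proceedings of
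AAAI}, pages 1169--1176, 2018.

\bibitem{PL20} D.~Peters and M.~Lackner. Preferences single-peaked on a circle.
\emph{Journal of Artificial Intelligence Research}, 68:463--502, 2020.

\bibitem{Tuc71} A.~Tucker. Matrix characterizations of circular-arc graphs.
\emph{Pacific Journal of Mathematics}, 39(2):535--545, 1971.

\bibitem{WMMF14} K.~Wojtas, K.~Magiera, T.~Mi\k{a}sko, and P.~Faliszewski.
Possible winners in noisy elections. arXiv:1405.6630.

\end{thebibliography}
\end{document}
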